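\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{\bf On Conservative Spherical Waves for a Variational Wave Equation in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_{tt}-c(u)\dv(c(u)\nabla u)=0$ in $\R^3$, where it is energy supercritical and smooth solutions break down in finite time. In one dimension, solutions can be continued past breakdown with conservation of energy. For spherical waves the obstacle to such a continuation is the centre, where the waves focus and the energy does not control their amplitude.

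We prove that all radial data of finite energy have a global conservative solution on the whole of $\R^3$, provided that $(u-u_*)c'(u)\ge0$ for some $u_*$ and that $c'/c$ is bounded. No energy is lost or created at the centre. The main step is to show that focusing cannot turn an incoming wave into outgoing oscillations of infinite frequency.
\end{abstract}

\section{Introduction}

The variational wave equation
\begin{equation}\label{eq}
u_{tt}-c(u)\dv\big(c(u)\nabla u\big)=0
\end{equation}
is the Euler--Lagrange equation for the action $\frac12\iint(u_t^2-c^2(u)|\nabla u|^2)\,dx\,dt$. In one dimension it governs the director angle of a nematic liquid crystal with inertia \cite{HS}. For the equation in several dimensions see \cite{AH}, \cite{GHZ}.

The one-dimensional theory is well developed. Glassey, Hunter and Zheng \cite{GHZ} proved that gradients can blow up. Zhang and Zheng \cite{ZZ} constructed global weak solutions for monotone $c$. Conservative solutions were obtained by Bressan, Zhang and Zheng \cite{BZZ} for the unidirectional asymptotic equations, and by Bressan and Zheng \cite{BZ} for the full equation. They form a semigroup \cite{HR} and are unique \cite{BCZ}.

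In higher dimensions, Hu and Wang \cite{HW} showed that radial solutions break down even when their energy is small; see also \cite{QSW}. To our knowledge, conservative radial solutions have so far been constructed only on domains which exclude the centre, see \cite{DHW}. In $\R^3$ the symmetry $u\mapsto u(t/\ell,x/\ell)$ multiplies the energy by $\ell$. A wave can therefore be strongly nonlinear on infinitely many scales as it converges to the centre, at a finite cost in energy.

Here we solve the radial Cauchy problem in $\R^3$, centre included, for smooth positive wave speeds such that
\begin{equation}\label{H}
(u-u_*)\,c'(u)\ge0,\qquad |c'(u)|\le\kappa\,c(u)\qquad\hbox{for all } u\in\R,
\end{equation}
with some constants $u_*,\kappa$. Examples are $c^2=1+u^{2j}$, $c=\cosh u$, and $c=2-e^{-u^2}$. The first condition is analogous to the defocusing condition in Strauss' theorem on weak solutions of semilinear wave equations \cite{S}. After translating $u$ and rescaling $t$, we assume that $u_*=0$ and $c(0)=1$. Thus $c\ge1$ and $c'(0)=0$.

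The initial data $u_0\in H^1_{loc}(\R^3)$ and $u_1\in L^2(\R^3)$ are functions of $r=|x|$, with
\begin{equation}\label{E0}
E_0\doteq\frac12\int_0^\infty\big(u_1^2+c^2(u_0)u_{0,r}^2\big)r^2\,dr<\infty .
\end{equation}
We write $\Pi\doteq\{(t,r)\,;\ t\in\R,\ r>0\}$ and
\begin{equation}\label{pq}
\sigma\doteq\frac1c,\qquad k\doteq\frac{c'}{4c^{5/2}},\qquad
p\doteq r\sqrt c\,(u_t+cu_r),\qquad q\doteq r\sqrt c\,(u_t-cu_r).
\end{equation}
For a smooth solution, the incoming and outgoing energy densities $\mu^-=\sigma p^2/4$ and $\mu^+=\sigma q^2/4$ satisfy
\begin{equation}\label{bal}
\partial_t\mu^\pm\pm\partial_r\big(c(u)\mu^\pm\big)=\pm\frac{pq}{2r}\big(1+k(q-p)\big).
\end{equation}
Following \cite{BZZ}, \cite{BZ}, \cite{BCZ}, we retain these laws after breakdown by allowing $\mu^\pm$ to be measures.

\begin{Def}\label{def}
A radial function $u$ on $\R\times\R^3$ is a {\bf conservative solution} of (\ref{eq}) with data $(u_0,u_1)$ if it has the following properties.

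\smallskip\noindent
(i) It is locally H\"older continuous with exponent $1/2$ for $x\ne0$. One has $u\in C(\R;L^2_{loc})$ and $u_t,\,c(u)\nabla u\in L^\infty(\R;L^2)$. The map $t\mapsto u_t(t)\in L^2$ is weakly continuous, $u(0)=u_0$, $u_t(0)=u_1$, and
\begin{equation}\label{weak}
u_{tt}-\dv\big(c^2(u)\nabla u\big)+c(u)c'(u)|\nabla u|^2=0\qquad\hbox{in }\ \mathcal D'(\R\times\R^3).
\end{equation}

\noindent
(ii) There are nonnegative Radon measures $\mu^-,\mu^+$ which satisfy (\ref{bal}) in $\Pi$. Their absolutely continuous parts have densities $\sigma p^2/4$ and $\sigma q^2/4$. Their singular parts are concentrated on the set where $c'(u)=0$.

\smallskip\noindent
(iii) For all $\varphi\in C^1_c(\R\times[0,\infty[\,)$, not necessarily vanishing at $r=0$,
\begin{equation}\label{cons}
\int_\Pi\varphi_t\,d(\mu^++\mu^-)+\int_\Pi c(u)\varphi_r\,d(\mu^+-\mu^-)=0 .
\end{equation}
Moreover $\mu^++\mu^-=\mu_{(t)}\,dt$, where $\mu_{(t)}$ is a weakly continuous family of measures on $[0,\infty[$, each of mass $E_0$, and $\mu_{(0)}$ is the energy measure in (\ref{E0}).
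\end{Def}

The last term in (\ref{weak}) is not weakly continuous. To construct a solution by approximation one must therefore exclude oscillations of the gradient. The next example shows that energy bounds and the equation away from the centre do not suffice for this.

\medskip\noindent{\bf Example 1.} Let $c\equiv1$ and $h\in C_c^\infty(\,]0,1[\,)$. The functions
\[
u_n=\frac{h(t-r)\,\sin n(t-r)}{nr}
\]
solve (\ref{eq}) for $r>1/n$, with zero initial data and uniformly bounded energy. They tend to zero, but $q_n^2\rightharpoonup2h^2(t-r)$. In this example the energy is supplied through the inner boundary. In a nonlinear equation it could instead come from an incoming wave whose frequency grows without bound as it converges. The emitted oscillations would then leave an additional force in the limit equation. \fin

Our results are the following.

\medskip\noindent{\bf 1.} Under the assumption (\ref{H}), all radial data satisfying (\ref{E0}) have a conservative solution, defined for all $t\in\R$ (Theorem \ref{main}).

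\medskip\noindent{\bf 2.} This solution is a limit of global classical solutions of a regularized system outside a shrinking ball (Theorem \ref{approx}). Their oscillations are transported along characteristics (Theorem \ref{transport}), and none are emitted from the centre (Theorem \ref{centre}).

\medskip
We do not prove uniqueness. The periodic nematic speed $c^2=\alpha\sin^2u+\beta\cos^2u$ obeys the sign condition within a distance $\pi/2$ of a minimum, but not globally, and that case is left open.

To measure oscillations we use a $2\times2$ matrix of moments of the incoming wave. Along each characteristic this matrix evolves by the action of $SL_2(\R)$, and oscillations are detected by the determinant of its average over a tube of characteristics. A Morawetz estimate shows that, at a typical time of emission, the equation becomes almost linear on small scales. This allows us to follow the determinant through all scales, from the initial line down to the centre. We find that the incoming wave carries no energy flux to the centre at such a time, so that nothing can be emitted.

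\section{Classical approximations}

We use a radial version of the regularized system of Grunert and Reigstad \cite{GR}, written in complex form. The unknowns are a real function $u$ and complex functions $P,Q$ with real parts $p,q$. Set
\[
D_\pm h\doteq h_r\pm\sigma h_t,\qquad \D_\pm h\doteq h_r\pm(\sigma h)_t ,
\]
and consider, for $\ve_n\le r\le L_n$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
2r\sqrt c\;u_t&=p+q,\\
r\,D_-P&=q-k\,(P^2+2qP-|Q|^2),\\
r\,D_+Q&=p+k\,(Q^2+2pQ-|P|^2),
\end{aligned}\right.
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
Q=-\overline P\quad\hbox{at } r=\ve_n,\qquad\qquad P=Q\quad\hbox{at } r=L_n .
\end{equation}
The integral curves of $D_-$ and $D_+$ are the {\it incoming} and {\it outgoing} characteristics. They are graphs over $r$ with $|dt/dr|\le1$. A segment is called vertical if $r$ is constant on it, and horizontal if $t$ is constant. We shall need the primitives
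\[
W(u)\doteq\int_0^uc(v)\,dv,\qquad \gamma(u)\doteq\int_0^uc^{3/2}(v)\,dv,\qquad
\Psi(u)\doteq\int_0^uv\,c^2(v)\,dv\ \ge\ \frac{u^2}2 .
\]

Up to a constant, $W(u_0)$ belongs to $\dot H^1(\R^3)$, and points have zero capacity in $\R^3$. We can thus choose $\ve_n\to0$, $L_n\to\infty$ and smooth data $(u_0^n,u_1^n)$ as follows. Both functions vanish for $r\le2\ve_n$. For $r\ge L_n-1$, $u_0^n$ is constant and $u_1^n=0$. Finally, $u_0^n\to u_0$ locally uniformly for $r>0$, and
\[
r\,c(u_0^n)u^n_{0,r}\to r\,c(u_0)u_{0,r},\qquad ru_1^n\to ru_1\qquad\hbox{in } L^2(0,\infty).
\]
With $p_0^n,q_0^n$ given by (\ref{pq}), we prescribe
\begin{equation}\label{ic}
u(0)=u_0^n,\qquad P(0)=p_0^n+i/L_n,\qquad Q(0)=q_0^n+i/L_n .
\end{equation}
The index $n$ is omitted in computations that concern a single approximation.

\begin{Theorem}\label{approx}
The problem (\ref{sys})--(\ref{ic}) has a $C^1$ solution $(u_n,P_n,Q_n)$ for all $t\in\R$. For large $n$,
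\begin{equation}\label{ubd}
|u_n|+c(u_n)\le C_T(1+r^{-1/2})\qquad\hbox{if } |t|\le T .
\end{equation}
On each compact rectangle $K\subset\Pi$, the following are bounded uniformly for large $n$:

(i) the integrals of $|P_n|^2+|Q_n|^2$ along horizontal and vertical segments;

(ii) $\int|Q_n|^2dr$ along incoming characteristics, and $\int|P_n|^2dr$ along outgoing ones;

(iii) the norm of $u_n$ in $C^{1/2}(K)$;

(iv) the integral $\iint_K(1+|P_n|^2)(1+|Q_n|^2)\,dt\,dr$.
\end{Theorem}

\noindent{\bf Proof.}

\step{1. Local solutions.} We recall a classical fact \cite{LY}. Consider a diagonal quasilinear system on an interval, with smooth coefficients, whose entering components are prescribed at each end as smooth functions of the leaving ones. For $C^1$ data that are compatible to first order, it has a unique local $C^1$ solution. This solution continues as long as its $C^1$ norm stays bounded.

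Here $u$ has speed zero and needs no boundary condition. The data satisfy (\ref{bc}). At $t=0$ the equations give $P_t=Q_t=0$ at $r=\ve_n$, and $P_t=Q_t=-2ck/L_n^3$ at $r=L_n$. Hence a local solution exists. The system and the boundary conditions are invariant under the time reversal
\begin{equation}\label{rev}
(u,P,Q)(t,r)\ \mapsto\ (u,-\overline Q,-\overline P)(-t,r),
\end{equation}
so it suffices to continue the solution for $t>0$.

\step{2. Basic identities.} The first equation gives $\sigma_t=-2k(p+q)/r$. Therefore
\begin{equation}\label{id}
\begin{gathered}
\D_\pm1=\mp\frac{2k}r(p+q),\qquad
\D_-P=\frac{q+k(|P|^2+|Q|^2)}r,\qquad \D_+Q=\frac{p-k(|P|^2+|Q|^2)}r,\\
\D_-|P|^2=\D_+|Q|^2=4F,\qquad F\doteq\frac{pq+k(p|Q|^2-q|P|^2)}{2r}.
\end{gathered}
\end{equation}
Adding the equations for $\D_-p$ and $\D_+q$ we find $\partial_t(\sqrt c\,u_r)=\partial_t\big(\sigma(p-q)/2r\big)$. Hence the relation $2rc^{3/2}u_r=p-q$ persists in time. Thus (\ref{pq}) holds, $u\in C^2$, and
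\begin{equation}\label{gam}
p=rD_+\gamma(u),\qquad q=-rD_-\gamma(u).
\end{equation}
Subtracting the same two equations we obtain
\begin{equation}\label{wave}
r^2u_{tt}=(r^2c^2u_r)_r-\frac{c'}{4c^2}\,w,\qquad w\doteq|P|^2+|Q|^2-2pq\ \ge\ (p-q)^2=4r^2c^3u_r^2 .
\end{equation}
The energy density and flux are
\[
e\doteq\frac\sigma4\big(|P|^2+|Q|^2\big)\ \ge\ \frac{r^2}2(u_t^2+c^2u_r^2),\qquad f\doteq\frac14\big(|Q|^2-|P|^2\big).
\]
Note that $|f|\le ce$. From (\ref{id}) and the relations $D_-\sigma=4k\sigma q/r$, $D_+\sigma=-4k\sigma p/r$ we get
\begin{equation}\label{em}
e_t+f_r=0,\qquad\qquad e_r+(\sigma^2f)_t=\frac{\sigma pq}r=r(u_t^2-c^2u_r^2).
\end{equation}

\step{3. Energy bounds.} By (\ref{bc}), $f$ vanishes at both ends and $u(t,\ve_n)=0$. The total energy $E_n$ is thus constant in time, and $E_n\to E_0$. The cumulative energy $\E(t,r)\doteq\int_{\ve_n}^re\,dr'$ takes values in $[0,E_n]$ and satisfies
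\begin{equation}\label{cum}
\E_t=-f,\qquad D_-\E=\tfrac12\sigma|Q|^2,\qquad D_+\E=\tfrac12\sigma|P|^2 .
\end{equation}
The Cauchy--Schwarz inequality gives $|W(u(t,r))-W(u(t,r'))|^2\le2E_n/r$ for $r<r'$, and $\int_1^2|u(t,r)-u(0,r)|^2dr\le2E_nt^2$. Since $|u|\le|W(u)|$ and $c\le1+\kappa|W|$, this proves (\ref{ubd}). The bound (ii) now follows from (\ref{cum}).

\step{4. Global existence.} Fix $n$ and a bounded time interval. Since $\D_-\operatorname{Im}P=\D_+\operatorname{Im}Q=0$, the imaginary parts remain positive. By (\ref{id}),
\[
\Big|D_-\log\frac{1+|P|^2}{\operatorname{Im}P}\Big|\le C(1+|Q|^2),\qquad
\Big|D_+\log\frac{1+|Q|^2}{\operatorname{Im}Q}\Big|\le C(1+|P|^2).
\]
The two quotients agree on the boundary. A backward characteristic reaches $t=0$ after a bounded number of reflections, and on each arc the right hand sides have bounded integrals by (\ref{cum}). Hence the quotients are bounded, and so are $P,Q,u_t,u_r$. Along characteristics, $P_t$ and $Q_t$ then solve linear equations with bounded coefficients, and they satisfy (\ref{bc}). By Gronwall's lemma the $C^1$ norm stays bounded.

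\step{5. Local estimates.} Let $0\le\varphi\in C_c^1(\R\times\,]\ve_n,L_n[\,)$. The second equation in (\ref{em}) yields
\begin{equation}\label{vert}
\sup_r\int\varphi\,e\,dt\le\iint\Big(|\varphi_r|+|\varphi_t|+\frac{2\varphi}r\Big)e\,dt\,dr .
\end{equation}
Together with the energy bound, this proves (i) and hence (iii). Finally,
\[
\D_-(\E|P|^2)=\tfrac12\sigma|P|^2|Q|^2+4\E F,
\]
where $|F|\le C|P||Q|(1+|P|+|Q|)$ on the support of $\varphi$. Integrating against $\varphi$ and using Young's inequality we obtain (iv). \fin

\section{Transport of oscillations}

We shall pass to subsequences without relabeling. By Theorem \ref{approx} we can assume that $u_n\to u$ locally uniformly in $\Pi$. For $\varphi\in C^1_c(\R)$, the functions $r\mapsto\int\varphi\,p_n\,dt$ and $r\mapsto\int\varphi|P_n|^2dt$ are bounded in $BV_{loc}$, by (\ref{id}) and (iv). The same is true for $Q_n$. By Helly's theorem we can assume that, for {\it every} $r>0$,
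\[
p_n(\cdot,r)\rightharpoonup p(\cdot,r),\quad q_n(\cdot,r)\rightharpoonup q(\cdot,r),\qquad
|P_n-p|^2dt\rightharpoonup\nu_r^-,\quad |Q_n-q|^2dt\rightharpoonup\nu_r^+ .
\]
The first two limits are in $L^2_{loc}(\R)$, the last two in the sense of measures. The functions $p,q$ are related to $u$ by (\ref{pq}).

Let $\rho^\pm(\cdot,r)\ge0$ be the square root of the density of the absolutely continuous part of $\nu_r^\pm$. On $\Pi$, the limits of $|P_n-p|^2$ and $|Q_n-q|^2$ are the measures $\nu^-=\nu^-_r\,dr$ and $\nu^+=\nu^+_r\,dr$. Their absolutely continuous parts are $(\rho^\pm)^2dt\,dr$.

\begin{Theorem}\label{transport}
For every $r>0$ one has $\rho^-(t,r)=0$ for a.e.\ $t>0$, and $\rho^+(t,r)=0$ for a.e.\ $t<0$. Moreover, if $0<r<r'$ and $a<b$, then
\begin{equation}\label{prop}
\int_a^b\rho^+(t,r)\,dt\le\int_a^{b+r'}\rho^+(t,r')\,dt,\qquad
\int_a^b\rho^+(t,r')\,dt\le\int_{a-r'}^b\rho^+(t,r)\,dt .
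\end{equation}
\end{Theorem}

\noindent{\bf Proof.} The first three steps concern a single approximation. In these steps $C$ depends only on a bound for $|u|$ in the region considered. For matrices we use the operator norm.

\step{1. Matrices of moments.} Define the positive symmetric matrices
\[
N^-\doteq\begin{pmatrix}|P+\gamma|^2&p+\gamma\\ p+\gamma&1\end{pmatrix},\qquad
N^+\doteq\begin{pmatrix}|Q-\gamma|^2&q-\gamma\\ q-\gamma&1\end{pmatrix}.
\]
We claim that
\begin{equation}\label{mat}
\D_\pm N^\pm=A^\pm N^\pm+N^\pm(A^\pm)^T,
\end{equation}
where, with $\Gamma\doteq\left(\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right)$,
\[
A^-\doteq\frac kr\,\Gamma\begin{pmatrix}-q&|Q|^2\\1&q\end{pmatrix}\Gamma^{-1},\qquad
A^+\doteq-\frac kr\,\Gamma^{-1}\begin{pmatrix}-p&|P|^2\\1&p\end{pmatrix}\Gamma .
\]
Indeed, replace $\gamma$ by $0$, and add $q/r$ and $p/r$ to the upper right entries of $A^-$ and $A^+$ respectively. Then (\ref{mat}) is exactly (\ref{id}). By (\ref{gam}), the shift by $\gamma(u)$ cancels these two additional entries. All that we shall use is the structure
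\begin{equation}\label{struct}
A^\pm=\frac{c'(u)}r\,\mathcal L^\pm(u)[N^\mp],
\end{equation}
where $\mathcal L^\pm(u)$ is a linear map into the trace free matrices which depends smoothly on $u$.

\step{2. Characteristic coordinates.} As in \cite{BZ}, \cite{HR}, let $\xi,\eta$ be $C^1$ functions with $D_-\xi=D_+\eta=0$ and $\xi_t,\eta_t>0$. Set $M^-\doteq N^-/\xi_t$ and $M^+\doteq N^+/\eta_t$, so that
\begin{equation}\label{forms}
M^-d\xi=N^-(dt+\sigma\,dr),\qquad M^+d\eta=N^+(dt-\sigma\,dr).
\end{equation}
Taking $(\xi,\eta)$ as independent variables, we have $\partial_\xi=r_\xi D_+$ and $\partial_\eta=r_\eta D_-$, with
\[
r_\xi=\frac c2M^-_{22},\qquad r_\eta=-\frac c2M^+_{22},\qquad u_\xi=\frac{M^-_{12}-\gamma M^-_{22}}{2r\sqrt c}.
\]
The variational equations for the characteristics read $D_-\xi_t=\sigma_t\xi_t$ and $D_+\eta_t=-\sigma_t\eta_t$. Hence (\ref{mat}) becomes
\[
M^-_\eta=B^-M^-+M^-(B^-)^T,\quad M^+_\xi=B^+M^++M^+(B^+)^T,\quad
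B^\pm\doteq\pm\frac{cc'}{2r}\mathcal L^\pm(u)[M^\mp].
\]
In particular $B^-_\xi$ exists and is continuous, and
\begin{equation}\label{B}
|B^-|\le C\,|c'(u)|\,\frac{|M^+|}r,\qquad |B^-_\xi|\le C\,\frac{|M^-|\,|M^+|}{r^2}.
\end{equation}

\step{3. Transfer matrices.} On the incoming characteristic with label $\xi$, let $g(\eta,\eta')$ solve $g_\eta=B^-g$ with $g(\eta',\eta')=I$. Then $\det g=1$, so $|g^{-1}|=|g|$, and
\begin{equation}\label{g}
M^-(\xi,\eta)=g\,M^-(\xi,\eta')\,g^T,\qquad |g-I|\le\exp\Big(\int|A^-|\,dr\Big)-1 .
\end{equation}
The integral is taken over the arc between the two points.

Consider a tube of incoming characteristics whose ends are $C^1$ curves $\eta=\eta_1(\xi)$ and $\eta=\eta_2(\xi)$. Subscripts $1,2$ denote values on the ends. For $G(\xi)\doteq g(\eta_2(\xi),\eta_1(\xi))$, Duhamel's formula gives
\[
G'G^{-1}=B_2^-\eta_2'-GB_1^-G^{-1}\eta_1'+\int_{\eta_1}^{\eta_2}g(\eta_2,\eta)\,B^-_\xi\,g(\eta_2,\eta)^{-1}\,d\eta .
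\]
We have $|M^-|\le|g(\eta_2,\eta)|^2|M_2^-|$, and $|M^+||d\eta|=2\sigma|N^+||dr|$ along the characteristic. From (\ref{B}) we deduce
\begin{equation}\label{key}
|G'G^{-1}|\le|B_2^-||\eta_2'|+|G|^2|B_1^-||\eta_1'|+C\,|M_2^-|\int|g(\eta_2,\eta)|^4\,|N^+|\,\frac{dr}{r^2}.
\end{equation}

\step{4. The limit of a tube.} Consider tubes of incoming characteristics of $u_n$, contained in a fixed compact subset of $\Pi$. Assume that each end lies on a fixed vertical line or on $\{t=0\}$, and that the ends converge to segments $S_1,S_2$. Set $\delta(S)\doteq\int_S\rho^-dt$ for a vertical end, and $\delta(S)\doteq0$ for an end on $\{t=0\}$. We claim that
\begin{equation}\label{inv}
\delta(S_1)=\delta(S_2).
\end{equation}

We use an energy label, as in \cite{BZZ}, \cite{BZ}: choose $\xi\in[0,h_n]$ so that $\tr M^-_{1,n}=1$. By Theorem \ref{approx} and (\ref{g}), the numbers $h_n$ and all transfer matrices are bounded. By (\ref{key}) and (\ref{forms}), the total variation of $G_n$ is bounded as well. For $\xi>h_n$, extend $M^-_{i,n}$ by zero and $G_n$ by a constant. Along a subsequence, $G_n\to G$ pointwise and $M^-_{i,n}\to M_i$ weakly$^*$ in $L^\infty$. Thus $M_2=GM_1G^T$, and $\det M_1=\det M_2$ a.e.

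It remains to check that $\int\sqrt{\det M_i}\,d\xi=\delta(S_i)$. On a vertical end, the time coordinate converges uniformly to a nondecreasing function $t(\xi)$ with $t'=(M_i)_{22}$. In the interior of $S_i$, the push-forward of $M_i\,d\xi$ under this function is the limit of $N_n^-dt$. The density of the absolutely continuous part of this limit has determinant $(\rho^-)^2$. The set $\{t'=0\}$ has an image of measure zero, and on it $\det M_i=0$ because $M_i\ge0$. The remaining part of $M_i\,d\xi$ is mapped to an absolutely continuous measure with density $M_i/t'$. A change of variable gives the formula.

On $\{t=0\}$ we argue in the same way with $r(\xi)$, for which $r'=c(u_0)(M_i)_{22}$. Here $\sigma N_n^-(0,\cdot)$ converges in $L^1_{loc}$ to a matrix function of rank one. Hence $\det M_i=0$ a.e. This proves (\ref{inv}). By (\ref{rev}), the same statement holds for outgoing tubes and $\rho^+$.

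\step{5. Conclusion.} Let $0<a<b$. By (\ref{ubd}), the incoming characteristics through $[a,b]\times\{r\}$ reach $t=0$ within a fixed compact subset of $\Pi$. Thus (\ref{inv}) gives $\rho^-=0$ for $t>0$. By time reversal, $\rho^+=0$ for $t<0$. The inequalities (\ref{prop}) follow from (\ref{inv}) for outgoing tubes between the radii $r$ and $r'$, since $0\le dt/dr\le1$ along them. \fin

\section{Absence of emission from the centre}

\begin{Theorem}\label{centre}
One has $\rho^-=\rho^+=0$ almost everywhere in $\Pi$.
\end{Theorem}

\noindent{\bf Proof.} By (\ref{rev}) it suffices to treat $\rho^+$. We extend $u_n,e_n,f_n$ by zero for $r<\ve_n$, and write $\Omega_\ell(t_0)\doteq[t_0-\ell,t_0+\ell]\times[0,\ell]$.

\step{1. A Morawetz estimate.} Following \cite{Mo}, we multiply (\ref{wave}) by $u/r$ and combine the result with (\ref{em}). This gives
\[
\big[e+(r\Psi(u))_r\big]_r+\big[\sigma^2f-ruu_t\big]_t=\frac{u\,c'(u)}{4c^2r}\,w\ \ge\ 0 .
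\]
Let $\lambda_n$ be the sum of the measure with this density and the measure $e_n(t,\ve_n)\,dt$ on the line $r=\ve_n$. Both $\Psi(u)$ and $\Psi(u)_r$ vanish on that line. Hence, for $\chi\in C^2_c(\R\times[0,L_n[\,)$,
\begin{equation}\label{mor}
\int\chi\,d\lambda_n=\iint\Big(-\chi_re-\chi_t\sigma^2f+r\Psi(u)\chi_{rr}-\frac r2u^2\chi_{tt}\Big)dt\,dr .
\end{equation}
If $\chi_r=0$ near $r=0$, the right hand side is bounded by (\ref{ubd}) and the energy. We can therefore assume that $\lambda_n\rightharpoonup\lambda$, a Radon measure on $\R\times[0,\infty[$.

Next take $\chi=\phi_+^3$, where $\phi=1-\frac r{2s}-\frac{(t-t_1)^2}{64s^2}$. On the support of $\chi$ we have $|\phi_t|\le\frac1{4s}$ and $\phi_{tt}<0$. Since $|\sigma^2f|\le e$, the integrand in (\ref{mor}) is at least
\[
\frac{3\phi_+^2}{4s}\,e+\frac{3\phi_+}{2s^2}\,r\Big(\Psi(u)-\frac{u^2}8\Big).
\]
Moreover $\phi\ge1/4$ on $\Omega_s(t_1)$. We sum over $t_1\in t_0+s\mathbb Z$ with $|t_1-t_0|\le\ell$. For $0<s\le\ell<L_n/2$ we obtain, with an absolute constant $C$,
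\begin{equation}\label{loc}
\int_{t_0-\ell}^{t_0+\ell}\!\int_0^s\Big(\frac{e_n}s+\frac{r\,\Psi(u_n)}{s^2}\Big)dr\,dt\le C\,\lambda_n\big(\Omega_{9\ell}(t_0)\big).
\end{equation}

\step{2. The emitted oscillation.} Since $c\le1+\kappa|W|$, for each $\theta>0$ there is $C_\theta$ with $c\le\theta\Psi+C_\theta$. Let $J\subset[-T,T]$ be measurable and $s\le1$. Letting $n\to\infty$ in (\ref{loc}) we find
\[
\frac2s\int_J\int_{s/2}^s\rho^+\le\Big(\frac2s\int_J\int_{s/2}^s\sigma(\rho^+)^2\Big)^{1/2}\Big(\frac2s\int_J\int_{s/2}^sc(u)\Big)^{1/2}\le C_T\big(\theta+C_\theta|J|\big)^{1/2}.
\]
The averages $\frac2s\int_{s/2}^s\rho^+(\cdot,r)\,dr$ are thus locally equi-integrable. Along a sequence $s\to0$ they converge weakly in $L^1_{loc}(\R)$ to a function $\rho_0\ge0$. By Theorem \ref{transport}, $\rho_0=0$ for $t<0$, and for all $r>0$
\begin{equation}\label{rho0}
\int_a^b\rho_0\,dt\le\int_a^{b+r}\rho^+(t,r)\,dt,\qquad \int_a^b\rho^+(t,r)\,dt\le\int_{a-r}^b\rho_0\,dt .
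\end{equation}
It remains to prove that $\rho_0(t_0)=0$ for a.e.\ $t_0>0$.

\step{3. Choice of a time.} Let $\tau_n(y)$ be the time at which the incoming characteristic from $(0,y)$ reaches $r=\ve_n$. This is an increasing function with $0\le\tau_n(y)\le y$. We can assume that $\tau_n\to\tau$ pointwise. By (\ref{ubd}), $\tau(y)\to\infty$ as $y\to\infty$.

Let $N_0$ be the limit of $\sigma N_n^-(0,\cdot)$, and let $\M$ be the push-forward of $N_0(y)\,dy$ under $\tau$. It is a locally finite matrix measure on $]0,\infty[$. The monotone map $\tau$ takes only countably many values more than once. Outside this countable set, the density of $\M$ with respect to $\tr\M$ is $(N_0/\tr N_0)\circ\tau^{-1}$, which has rank one.

Almost every $t_0>0$ has the following properties as $\ell\to0$.

\smallskip
(a) $\ell^{-1}\M([t_0-\ell,t_0+\ell])$ converges to a matrix with zero determinant.

(b) $t_0$ is a Lebesgue point of $\rho_0$.

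(c) $\lambda(\Omega_\ell(t_0))=O(\ell)$ and $\lambda(\Omega_\ell(t_0)\cap\Pi)=o(\ell)$.

\smallskip\noindent
All three follow from the differentiation theorem for measures. For the last assertion, project the restriction of $\lambda$ to $\{0<r\le1/j\}$ onto the $t$ axis. The derivatives of these projections decrease with $j$ and tend to zero in $L^1_{loc}$, hence almost everywhere.

We fix such a time $t_0$ and assume, for a contradiction, that $\rho_0(t_0)>0$.

For any function $h$ we write $h^\ell(t,r)\doteq h(t_0+\ell t,\ell r)$. The system (\ref{sys}) is invariant under this rescaling. A statement holds {\it eventually} if it holds for every small $\ell$ and all $n\ge n(\ell)$. We write $o(1)$ for a quantity $X$ with $\lim_{\ell\to0}\limsup_n|X|=0$, and $o(\ell^j)$ for $\ell^jo(1)$. Constants may depend on $t_0$, but not on $\ell$ or $n$.

\step{4. Rescaled bounds.} By (c) and (\ref{loc}), for each $R\ge1$ we eventually have
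\begin{equation}\label{res}
\int_{-R}^R\int_0^s\Big(\frac{e_n^\ell}s+\frac{r\,(u_n^\ell)^2}{s^2}\Big)dr\,dt\le CR\qquad\hbox{for all } 0<s\le R .
\end{equation}
Fix a compact rectangle $K\subset\Pi$. By (\ref{vert}) and (\ref{res}), the integrals of $e_n^\ell$ over the vertical sections of $K$ are bounded. So is the oscillation of $u_n^\ell$ on these sections. Its mean values on them are bounded too, because (\ref{res}) controls $u_n^\ell$ in $H^1(K)$. Hence $u_n^\ell$ is bounded on $K$.

The rescaled cumulative energy $\E_n^\ell/\ell$ has bounded mean on each vertical section by (\ref{res}), and its time derivative is $-f_n^\ell$. It is therefore bounded on $K$. In view of (\ref{cum}), the bounds (i)--(iii) of Theorem \ref{approx} eventually hold for the rescaled solutions. In particular, the family $u^\ell$ is precompact for locally uniform convergence in $\Pi$ as $\ell\to0$.

\step{5. The speed becomes constant.} We claim that
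\begin{equation}\label{flat}
c'(u^\ell)\to0\qquad\hbox{locally uniformly in }\Pi .
\end{equation}
For $t>0$ the measure $\nu^-$ is singular. Each compact set in this region thus contains compact subsets of almost full Lebesgue measure on which $P_n\to p$ in $L^2$. Since $p_nq_n$ is bounded in $L^2_{loc}$, it follows that $p_nq_n\rightharpoonup pq$ for $t>0$. In this region we conclude that
\[
\lambda\ \ge\ \frac{u\,c'(u)}{4c^2r}\Big(4r^2c^3u_r^2+(\rho^+)^2\Big)dt\,dr .
\]
As $c'(0)=0$, we have $c'(v)^2\le C\,v\,c'(v)$ for $v$ in bounded sets. Hence (c) implies
\begin{equation}\label{small}
\partial_r\,c(u^\ell)\to0,\qquad c'(u^\ell)\,(\rho^+)^\ell\to0\qquad\hbox{in } L^2_{loc}(\Pi).
\end{equation}

Let $U$ be the limit of $u^\ell$ along some sequence. Then $c(U)$ does not depend on $r$. Suppose that $c'(U(t,r_1))\ne0$ for some $r_1$ and all $t$ in an interval $[a,a+2\theta]$. For these $t$, the value $U(t,r_1)$ is an isolated point of a level set of $c$. By continuity, $U(t,r)=U(t,r_1)$ for all $r>0$. Now (\ref{small}) shows that $(\rho^+)^\ell\to0$ in $L^2([a,a+2\theta]\times[\theta/2,\theta])$ along the sequence. However, for $r\le\theta$, (\ref{rho0}) and (b) give
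\[
\int_a^{a+2\theta}(\rho^+)^\ell(t,r)\,dt\ \ge\ \int_a^{a+\theta}\rho_0(t_0+\ell t)\,dt\ \to\ \theta\rho_0(t_0)>0 .
\]
This contradiction proves (\ref{flat}).

\step{6. Growth of the transfer matrices.} Fix $R\ge2$. In this step and the next, constants may depend on $R$. Let $\T$ be the tube of those incoming characteristics of $u_n$ which reach $r=\ve_n$ at a time in $[t_0-R\ell,t_0+R\ell]$. For $\ve_n\le r\le L_n$ we have
\begin{equation}\label{tube}
\{|t-t_0|\le R\ell-r\}\ \subset\ \T\ \subset\ \{|t-t_0|\le R\ell+r\}.
\end{equation}
The tube meets $\{t=0\}$ in a segment $J$. By (\ref{ubd}), eventually $J\subset[t_0/2,Y]$ for some fixed $Y$.

We claim that eventually, on every characteristic of $\T$ and for $\ell\le s\le s'\le Y$,
\begin{equation}\label{growth}
|u_n|\le C\ \hbox{ for } \ell\le r\le 2Y,\qquad \int_s^{2s}|N_n^+|\,dr\le Cs,\qquad |g_{s,s'}|\le C\Big(\frac{s'}s\Big)^{1/8}.
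\end{equation}
Here $g_{s,s'}$ is the transfer matrix between the radii $s'$ and $s$.

Indeed, for $r\ge\ell$ the tube lies in the cone $|t-t_0|\le(R+1)r$. Apply Steps 4 and 5 to the rectangle $\{|t|\le4(R+1),\ 1\le r\le4\}$, on all dyadic scales between $\ell/2$ and a small fixed radius $r_1$. For a given $\ell$ these scales are finite in number. We obtain the first two bounds for $r,s\le r_1$. If $r_1$ is small enough, (\ref{struct}) and (\ref{flat}) then give $\int_s^{2s}|A^-|\,dr\le\frac18\log2$ for $\ell\le s\le r_1$. The range $r\ge r_1$ is covered by Theorem \ref{approx}. The third bound now follows from (\ref{g}).

\step{7. The determinant near the centre.} Define
\[
\N(s)\doteq\int_{\T\cap\{r=s\}}N_n^-\,dt=\int_{\T\cap\{r=s\}}M^-\,d\xi .
\]
By Step 4, eventually $|\N(\ell)|\le C\ell$. Fix a large number $\Lambda$. Between radii in $[\ell/\Lambda,\Lambda\ell]$ the transfer matrices are $I+o(1)$, by Step 4 and (\ref{flat}). Hence
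\begin{equation}\label{near}
\N(s)=\N(\ell)+o(\ell)\qquad\hbox{uniformly for } \ell/\Lambda\le s\le\Lambda\ell .
\end{equation}
We shall prove that
\begin{equation}\label{det}
\det\N(\ell)=o(\ell^2).
\end{equation}

Start from $\N_J\doteq\int_J\sigma N_n^-(0,y)\,dy$. For fixed $\ell$, a point $y$ which belongs to $J$ for infinitely many $n$ satisfies $|\tau(y)-t_0|\le R\ell$. Since the initial data converge strongly, $\N_J$ is bounded above by $\M([t_0-R\ell,t_0+R\ell])$ plus a matrix that tends to zero as $n\to\infty$. By (a), eventually $|\N_J|\le C\ell$, and $\det\N_J=o(\ell^2)$. In particular $J$ has length $O(\ell)$, so that $\int_Je_n(0,y)\,dy=o(1)$.

Let $\Sigma$ be the section of $\T$ by the outgoing characteristic through the left endpoint of $J$. By (\ref{cum}), on each incoming arc from $J$ to $\Sigma$ we have $\int\frac12\sigma|Q_n|^2dr\le\int_Je_n(0,y)\,dy$. The transfer matrices along these arcs are thus $I+o(1)$. Consequently $\N_\Sigma\doteq\int_\Sigma M^-d\xi$ equals $\N_J+o(\ell)$, and
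\begin{equation}\label{detS}
\det\N_\Sigma=o(\ell^2).
\end{equation}

Now apply (\ref{key}), with $\Sigma$ as first end and $\{r=\Lambda\ell\}$ as second end. Since $\Sigma$ is a characteristic, $\eta_1'=0$. By (\ref{B}), (\ref{forms}), Step 4 and (\ref{flat}), the term $|B_2^-||\eta_2'|$ has integral $o(1)$. For the last term we use (\ref{growth}) on the intervals $[2^j\Lambda\ell,2^{j+1}\Lambda\ell]$. With (\ref{near}), this gives
\[
\int|G'G^{-1}|\,d\xi\ \le\ o(1)+C\,\tr\N(\Lambda\ell)\sum_{j\ge0}\frac{2^{j/2}}{2^j\Lambda\ell}\ \le\ o(1)+\frac C\Lambda ,
\]
where $C$ does not depend on $\Lambda$. Fix one label $\xi_0$ in the tube and set $Z(\xi)\doteq G(\xi_0)G(\xi)^{-1}$. Since $Z'=-ZG'G^{-1}$, eventually $|Z-I|\le C/\Lambda$. Therefore
\[
G(\xi_0)\,\N_\Sigma\,G(\xi_0)^T=\int Z\,M_2^-Z^T\,d\xi=\N(\ell)+O(\ell/\Lambda)+o(\ell).
\]
The matrix $G(\xi_0)$ may be large, but its determinant is one. By (\ref{detS}) we obtain $\det\N(\ell)\le C\ell^2/\Lambda+o(\ell^2)$. Since $\Lambda$ is arbitrary, (\ref{det}) follows.

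\step{8. The incoming wave vanishes.} By (\ref{tube}), $\N_{22}(\ell)\ge\ell$. The number $z\doteq\N_{12}(\ell)/\N_{22}(\ell)$ is thus bounded. Evaluate the quadratic form $\N(s)$ on the vector $(1,-z)$. By (\ref{near}) and (\ref{det}),
\[
\int_{\T\cap\{r=s\}}|P_n+\gamma(u_n)-z|^2dt=\frac{\det\N(\ell)}{\N_{22}(\ell)}+o(\ell)=o(\ell)
\]
uniformly for $\ell/\Lambda\le s\le\Lambda\ell$. Here $R$ and $\Lambda$ are arbitrary. Hence, on every compact subset of $\Pi$, the $L^2$ distance of $P_n^\ell+\gamma(u_n^\ell)$ from the real constants is $o(1)$.

Take $\ell_i\to0$ and any sequence $n_i$ that grows fast enough. After extracting a subsequence, $u_{n_i}^{\ell_i}\to U$ locally uniformly, and $P_{n_i}^{\ell_i}+\gamma(u_{n_i}^{\ell_i})$ converges in $L^2_{loc}(\Pi)$ to a real constant $\bar z$. By (\ref{flat}), $c'$ vanishes on the range of $U$, which is an interval. On this interval $c$ equals a constant $\bar c$, and $\gamma$ is affine. Passing to the limit in (\ref{gam}) we get
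\[
\big(\partial_r+\bar c^{\,-1}\partial_t\big)\big[r(\gamma(U)-\bar z)\big]=0 .
\]
Thus $r(\gamma(U)-\bar z)=h(t-r/\bar c)$ for a continuous function $h$. By (\ref{res}) and Fatou's lemma, $rU^2$ is locally integrable up to $r=0$. The same is then true of $h^2(t-r/\bar c)/r$, which forces $h\equiv0$. We conclude that
\begin{equation}\label{P0}
P_{n_i}^{\ell_i}\to0\qquad\hbox{in } L^2_{loc}(\Pi).
\end{equation}

\step{9. Energy balance.} Fix $0<\theta\le1$. Let $0\le\varphi\in C^1_c(\,]-2,2[\,)$ be equal to one on $[-1,1]$. Let $\zeta(r)$ be equal to one for $r\le\theta/2$, zero for $r\ge\theta$, and affine in between. We test the rescaled equation $e_t+f_r=0$ with $\varphi(t)\zeta(r)$. There is no flux through the inner boundary, so (\ref{res}) gives
\[
\frac2\theta\int_{\theta/2}^\theta\int\varphi\,f_n^\ell\,dt\,dr=\iint\varphi'\zeta\,e_n^\ell\,dt\,dr\le C\theta ,
\]
with $C$ independent of $\theta$. By (\ref{P0}),
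\begin{equation}\label{upper}
\limsup_{i\to\infty}\ \frac2\theta\int_{\theta/2}^\theta\int_{-1}^1|Q_{n_i}^{\ell_i}|^2\,dt\,dr\le4C\theta .
\end{equation}
On the other hand, for fixed $\ell$, the definition of $\rho^+$ and (\ref{rho0}) yield
\[
\liminf_{n\to\infty}\frac2\theta\int_{\theta/2}^\theta\int_{-1}^1|Q_n^\ell|^2
\ \ge\ \frac2\theta\int_{\theta/2}^\theta\int_{-1}^1\big((\rho^+)^\ell\big)^2
\ \ge\ \frac12\Big(\int_{-1}^0\rho_0(t_0+\ell t)\,dt\Big)^2 .
\]
Choosing the $n_i$ large enough and using (b), we deduce from (\ref{upper}) that $\rho_0(t_0)^2\le8C\theta$. Since $\theta$ is arbitrary, this contradicts $\rho_0(t_0)>0$. Hence $\rho_0=0$ a.e., and (\ref{rho0}) gives $\rho^+=0$. \fin

\section{Conservative solutions}

\begin{Theorem}\label{main}
Let $c$ be smooth and positive, and assume (\ref{H}). For all radial data $(u_0,u_1)$ satisfying (\ref{E0}), the equation (\ref{eq}) has a conservative solution on $\R\times\R^3$ in the sense of Definition \ref{def}.
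\end{Theorem}

\noindent{\bf Proof.} We show that the limit $u$ of the functions $u_n$ is such a solution. By Theorem \ref{centre} the measures $\nu^\pm$ are singular. Hence $P_n\to p$ and $Q_n\to q$ locally in measure on $\Pi$.

\step{1. No concentration where $c'\ne0$.} We prove a higher integrability estimate of the kind used in \cite{ZZ}. Let $h(s)=(1+s)^{1/4}$, with $h$ and $h'$ evaluated at $s=|P|^2$. From (\ref{sys}) and (\ref{id}),
\[
r\,\D_-(p\,h)=k|P|^2(h-2p^2h')+(q+k|Q|^2)(h+2p^2h')-4k\,pq\,|P|^2h' .
\]
Here $0\le|P|^2h'\le h/4$, so that $h-2p^2h'\ge h/2$. Locally, the last two terms and $p\,h$ itself are bounded by $C(1+|P|^2)(1+|Q|^2)$. Integrate against a cutoff supported in a disc on which $c'(u)$ does not vanish. By Theorem \ref{approx}(iv), $P_n$ is bounded in $L^{5/2}_{loc}$ on the open set $\{c'(u)\ne0\}$. By (\ref{rev}), so is $Q_n$.

On this set both sequences therefore converge in $L^2_{loc}$. Thus $\nu^\pm$ are concentrated on $\{c'(u)=0\}$, and for every compact $K\subset\Pi$
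\begin{equation}\label{strong}
\iint_K|c'(u_n)|\,\big(|P_n-p|^2+|Q_n-q|^2\big)\,dt\,dr\to0 .
\end{equation}

\step{2. The equation.} By (\ref{strong}), $c'(u_n)w_n\to c'(u)(p-q)^2$ in $L^1_{loc}(\Pi)$. The limit of (\ref{wave}) is then
\[
r^2u_{tt}=(r^2c^2u_r)_r-r^2cc'u_r^2 .
\]
Averaging test functions over rotations, we obtain (\ref{weak}) for $x\ne0$.

By lower semicontinuity, $u_t$ and $c(u)\nabla u$ belong to $L^\infty(\R;L^2(\R^3))$. By (\ref{H}), $cc'|\nabla u|^2\in L^\infty(\R;L^1(\R^3))$. Given a test function supported in $|t|\le T$, multiply it by a cutoff that vanishes for $|x|\le s/2$ and equals one for $|x|\ge s$. By (\ref{ubd}), $\|c(u)\|_{L^2(|x|\le s)}\le C_Ts$. The term containing the gradient of the cutoff is therefore bounded by
\[
\frac Cs\int_{-T}^T\int_{|x|\le s}c^2|\nabla u|\,dx\,dt\le C\int_{-T}^T\|c(u)\nabla u\|_{L^2(|x|\le s)}\,dt ,
\]
which tends to zero with $s$. Hence (\ref{weak}) holds on all of $\R\times\R^3$.

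\step{3. Initial data.} H\"older continuity follows from Theorem \ref{approx}(iii). We have $u(0)=u_0$ and $\|u(t)-u(t')\|_{L^2(\R^3)}\le C|t-t'|$. For $\phi\in C_c^1(\,]0,\infty[\,)$, the functions $t\mapsto\int\phi\,r^2\partial_tu_n\,dr$ are locally Lipschitz, uniformly in $n$, by (\ref{wave}). Together with the energy bound, this shows that $u_t$ is weakly continuous and that $u_t(0)=u_1$. This proves (i).

\step{4. The balance laws.} The limits of $\sigma(u_n)|P_n|^2/4$ and $\sigma(u_n)|Q_n|^2/4$ are
\[
\mu^-\doteq\frac\sigma4\big(p^2\,dt\,dr+\nu^-\big),\qquad \mu^+\doteq\frac\sigma4\big(q^2\,dt\,dr+\nu^+\big).
\]
By Step 1 they have the Lebesgue decomposition required in (ii). The products $p_nq_n$, $p_n|Q_n|$ and $q_n|P_n|$ are bounded in $L^2_{loc}$ and converge in measure, hence weakly in $L^2_{loc}$. By (\ref{strong}), $k(u_n)|P_n|$ and $k(u_n)|Q_n|$ converge strongly in $L^2_{loc}$. Thus $F_n\to pq\,(1+k(q-p))/2r$ in distributions, and (\ref{id}) yields (\ref{bal}).

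\step{5. Conservation of energy.} For $s\le1$, (\ref{loc}) gives $\int_{-T}^T\int_0^se_n\,dr\,dt\le C_Ts$. Since $|f_n|\le C_Tr^{-1/2}e_n$ for $r\le1$, a dyadic summation gives $\int_{-T}^T\int_0^s|f_n|\,dr\,dt\le C_Ts^{1/2}$. We can therefore pass to the limit, up to $r=0$, in the identity $\iint(\varphi_te_n+\varphi_rf_n)\,dt\,dr=0$. The result is (\ref{cons}).

Finally, let $\phi$ be a $C^1$ function of $r$ whose derivative has compact support in $]0,\infty[$. For $|t|\le T$,
\[
\Big|\frac d{dt}\int\phi\,e_n\,dr\Big|\le C_T\,E_n\,\sup_r\,(1+r^{-1/2})|\phi'(r)| .
\]
Such functions are dense in $C([0,\infty])$. Taking $\phi=0$ for $r\le R$ and $\phi=1$ for $r\ge2R$, with $R$ large, we see that the measures $e_n(t,\cdot)\,dr$ are tight, uniformly for $|t|\le T$. By the Arzel\`a--Ascoli theorem, a subsequence converges for every $t$ to a weakly continuous family $\mu_{(t)}$ of mass $\lim E_n=E_0$. The measure $\mu_{(0)}$ is the energy measure of the data. By the bound on $e_n$ near $r=0$, the measure $\mu_{(t)}\,dt$ does not charge the line $r=0$, so it equals $\mu^++\mu^-$. This proves (iii). \fin

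\begin{thebibliography}{99}

\bibitem{AH} G.~Al\`i and J.~K.~Hunter, Diffractive nonlinear geometrical optics for variational wave equations and the Einstein equations, {\it Comm. Pure Appl. Math.} {\bf 60} (2007), 1522--1557.

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Unique conservative solutions to a variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 217} (2015), 1069--1101.

\bibitem{BZZ} A.~Bressan, P.~Zhang and Y.~Zheng, Asymptotic variational wave equations, {\it Arch. Ration. Mech. Anal.} {\bf 183} (2007), 163--185; arXiv:math/0502124.

\bibitem{BZ} A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation, {\it Comm. Math. Phys.} {\bf 266} (2006), 471--497.

\bibitem{DHW} W.~Duan, Y.~Hu and G.~Wang, Singularity and existence for a multidimensional variational wave equation arising from nematic liquid crystals, {\it J. Math. Anal. Appl.} {\bf 487} (2020).

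\bibitem{GHZ} R.~T.~Glassey, J.~K.~Hunter and Y.~Zheng, Singularities of a variational wave equation, {\it J. Differential Equations} {\bf 129} (1996), 49--78.

\bibitem{GR} K.~Grunert and A.~Reigstad, A regularized system for the nonlinear variational wave equation, arXiv:2008.13003.

\bibitem{HR} H.~Holden and X.~Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 201} (2011), 871--964.

\bibitem{HW} Y.~Hu and G.~Wang, Singularity for a multidimensional variational wave equation arising from nematic liquid crystals, arXiv:1910.08671.

\bibitem{HS} J.~K.~Hunter and R.~Saxton, Dynamics of director fields, {\it SIAM J. Appl. Math.} {\bf 51} (1991), 1498--1521.

\bibitem{LY} T.-T.~Li and W.-C.~Yu, {\it Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.

\bibitem{Mo} C.~S.~Morawetz, Time decay for the nonlinear Klein--Gordon equation, {\it Proc. Roy. Soc. London Ser. A} {\bf 306} (1968), 291--296.

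\bibitem{QSW} F.~Qin, K.~Song and Q.~Wang, Singularity formation for a nonlinear variational sine-Gordon equation in a multidimensional space, {\it Bull. Korean Math. Soc.} {\bf 60} (2023), 1697--1704.

\bibitem{S} W.~A.~Strauss, On weak solutions of semi-linear hyperbolic equations, {\it An. Acad. Brasil. Ci\^enc.} {\bf 42} (1970), 645--651.

\bibitem{ZZ} P.~Zhang and Y.~Zheng, Weak solutions to a nonlinear variational wave equation with general data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 22} (2005), 207--226.

\end{thebibliography}
\end{document}
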